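\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\s}{\sigma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A short proof that the first renormalization group step exists
for some critical Dyson-Ising ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an Ising chain with a nearest neighbor ferromagnetic coupling of any
strength and a weak power law interaction. Some of these chains are critical.
Kennedy showed that one step of decimation or majority rule nevertheless
produces a well defined Hamiltonian. His proof solves a nonlinear fixed point
equation and, for majority rule, relies on numerical computation. We give a
short proof from a linear identity and an estimate on a single block of two
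spins. The estimate is done by hand and is uniform in the nearest neighbor
coupling. The proof also shows that every renormalized Gibbs measure is a Gibbs
measure for the renormalized Hamiltonian.
\end{abstract}

\section{Introduction}

The Dyson-Ising ferromagnet is a chain of spins $\s_x=\pm1$ with couplings
proportional to $|x-y|^{-\alpha}$. This paper concerns the version in which the
nearest neighbor coupling is a separate parameter:
\begin{equation}
H=-\gamma\sum_x\s_x\s_{x+1}-\epsilon\sum_{x<y}J_{xy}\s_x\s_y ,
\qquad \gamma,\epsilon\ge0 .
\label{ham}
\end{equation}
The Boltzmann weight is $e^{-H}$. In the Dyson case $J_{xy}=|x-y|^{-\alpha}$
for $|x-y|\ge2$, and $J_{xy}=0$ otherwise. More generally, we allow any real,
symmetric, translation invariant $J$ with $J_{xx}=0$ and
$|J|:=\sum_y|J_{0y}|<\infty$.

The usual model, with $\gamma=\epsilon$, has no phase transition for $\alpha>2$
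\cite{ruelle}. It orders at low temperature for $1<\alpha<2$ \cite{dyson,fils}
and for $\alpha=2$ \cite{fs}. In the ordered phase a renormalization group (RG)
transformation may fail to define a new Hamiltonian. Using the method of
\cite{efs}, van Enter and Le Ny \cite{el} proved that at low enough temperature
the decimated measure is not Gibbsian.

Kennedy \cite{kennedy} showed that this pathology is absent when $\epsilon$ is
small. His main result is that there is an $\epsilon_0>0$ such that, for
$\epsilon<\epsilon_0$ and all $\gamma>0$, the first RG step is defined for
decimation and for majority rule on blocks of two sites. For $1<\alpha<2$ this
region contains critical points. He sums out a half line, derives a nonlinear
fixed point equation for the resulting boundary interaction, and shows that
there is an exact solution near a good approximate one. For majority rule the
approximate solution is found and tested numerically, for large $\gamma$ and
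without interval arithmetic.

Our purpose is to prove this result by a simpler argument. We show that for both
transformations, all $\gamma\ge0$ and $\epsilon|J|\le1/400$, the finite volume
renormalized Hamiltonians converge, whatever the boundary conditions, to a
translation invariant Hamiltonian $H'(s)=-\sum_W h(W)\prod_{i\in W}s_i$ with
\begin{equation}
\sum_{W\ni0}|h(W)|\,(6/5)^{|W|}\le18(\gamma+\epsilon|J|).
\label{main}
\end{equation}
Thus the summability obtained in \cite{kennedy} holds, including its exponential
weight in $|W|$. We also show that the transformation takes every Gibbs measure
for $H$ to a Gibbs measure for $H'$. The fixed point equation plays no role.

The idea is as follows. Fix the block spins and average a product of original
spins over one block that it meets. In a suitable norm this shrinks the product,
however large $\gamma$ is, and the weak long range terms do not spoil the
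shrinking. Since averaging does not change the expectation, the norm of an
expectation is at most the norm of the observable. To pass from expectations to
$H'$, we switch on the bonds that join one block to the rest of the chain.

Several ingredients come from earlier work. Linear equations for correlation
functions are a classical tool at high temperature or strong field
\cite{gm,israel76}. Griffiths and Pearce \cite{gp} and Israel \cite{israel81}
constructed RG maps in those regimes, and our argument is closest in spirit to
Israel's Banach algebra method. Haller and Kennedy \cite{hk} proved, for finite
range interactions, that $H'$ exists if the system with fixed block spins is
uniformly in a high temperature phase. The form of our norm, and the idea of
testing it on the three nontrivial monomials of a block, are taken from
\cite{kennedy}. There the test is applied to a block attached to a summed out
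half line. The point of the present paper is that a bare block, with its two
neighboring spins held fixed, already passes the test, and that this is enough.

\section{Existence of the renormalized Hamiltonian}

Block $i$ is $B_i=\{2i,2i+1\}$, and its block spin is $s_i=\pm1$. Given $\s$,
the block spins are drawn independently with probabilities
$k(\s_{2i},\s_{2i+1};s_i)$. We assume that $k$ is unchanged when all three
arguments are flipped. The kernel is otherwise arbitrary until Sections
\ref{dec} and \ref{maj}. Throughout this section $\epsilon|J|\le1/400$.

For finite sets $X,Y$ write $\s(X)=\prod_{x\in X}\s_x$ and
$s(Y)=\prod_{i\in Y}s_i$. For a finite $\Lambda\subset\Z$, let
$B_\Lambda=\bigcup_{i\in\Lambda}B_i$, and let $H_\Lambda$ be the sum of the
terms of $H$ that involve a site of $B_\Lambda$. With boundary condition $\tau$,
the renormalized couplings $h^\tau_\Lambda(W)$ are defined by
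\begin{equation}
\exp\sum_{W\subset\Lambda}h^\tau_\Lambda(W)\,s(W)=Z^\tau_\Lambda(s)
:=\sum_{\s:\ \s=\tau\text{ off }B_\Lambda}e^{-H_\Lambda(\s)}
\prod_{i\in\Lambda}k(\s_{2i},\s_{2i+1};s_i).
\label{Z}
\end{equation}
The symmetry of $k$ ensures that $Z^\tau_\Lambda(s)>0$. We set
$h^\tau_\Lambda(W)=0$ if $W\not\subset\Lambda$. Let $\av{g}^\tau_\Lambda$ be the
average of $g(\s,s)$ over $\s$ with the weights in \eqref{Z}. It is a function
of $s$. We write $\Lambda\to\Z$ to mean that each block label eventually belongs
to $\Lambda$.

Let $\A$ be the space of functions $g=\sum_{X,Y}g(X,Y)\,\s(X)s(Y)$ for which
\[
\|g\|=\sum_{X,Y}|g(X,Y)|\,3^{|X|}\,(6/5)^{|Y|}
\]
is finite. Since $\s_x^2=s_i^2=1$, we have $\|g_1g_2\|\le\|g_1\|\,\|g_2\|$, so
$\A$ is a Banach algebra. The norm is a weighted $\ell^1$ norm. Hence, for any
continuous seminorm $N$ on $\A$, the least $M$ such that $N(g)\le M\|g\|$ for
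all $g$ is the supremum of $N(g)/\|g\|$ over the monomials $g=\s(X)s(Y)$.

We will need to weaken some bonds. Call a Hamiltonian \emph{admissible} if it is
obtained from \eqref{ham} by multiplying each term that joins two different
blocks by a number in $[0,1]$. The definitions above apply to any admissible
Hamiltonian. The part of its exponent that involves $B_0$ is
\[
\gamma_-\s_{-1}\s_0+\gamma\s_0\s_1+\gamma_+\s_1\s_2+V_0 ,
\]
where $0\le\gamma_\pm\le\gamma$ and $V_0$ collects the terms containing
$\epsilon$. Each pair of spins has norm $9$, so
$\|V_0\|\le18\epsilon|J|\le0.045$. Let $T_0g$ be the average of $g$ over
$\s_0,\s_1$, with all other variables fixed, for the weight
\begin{equation}
k(\s_0,\s_1;s_0)\exp(\gamma_-\s_{-1}\s_0+\gamma\s_0\s_1+\gamma_+\s_1\s_2).
\label{weight}
\end{equation}
Define $V_i$ and $T_i$ in the same way for the block $B_i$. All that we need
from the kernel is that, for all $\gamma_\pm\in[0,\gamma]$,
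\begin{equation}
\|T_0\s(X)\|\le0.9\,\|\s(X)\|\qquad\text{for } X=\{0\},\ \{1\},\ \{0,1\}.
\tag{C}\label{C}
\end{equation}
We verify this below for decimation and majority rule. In the two lemmas we
assume \eqref{C} and fix an admissible Hamiltonian.

\begin{lemma}\label{step}
Let $g=\s(X)s(Y)$ with $X\cap B_i\ne\emptyset$, and put
\[
R_ig=T_ig+(g-T_ig)(1-e^{-V_i}).
\]
Then $\|R_ig\|\le\theta\|g\|$ with $\theta=0.995$, and
$\av{g}^\tau_\Lambda=\av{R_ig}^\tau_\Lambda$ whenever $i\in\Lambda$.
\end{lemma}

\begin{proof}
Since $T_ig=\s(X\setminus B_i)\,s(Y)\,T_i\s(X\cap B_i)$, condition \eqref{C}
gives $\|T_ig\|\le0.9\|g\|$. Also $\|1-e^{-V_i}\|\le e^{0.045}-1<0.05$.
Therefore $\|R_ig\|\le(0.9+1.9\cdot0.05)\|g\|=\theta\|g\|$.

After multiplication by $e^{-V_i}$, the weight in \eqref{Z} depends on
$\s_{2i},\s_{2i+1}$ only through the weight that defines $T_i$. Summing over
these two spins first gives $\av{(g-T_ig)e^{-V_i}}^\tau_\Lambda=0$. This is the
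stated identity, because $g-R_ig=(g-T_ig)e^{-V_i}$.
\end{proof}

\begin{lemma}\label{contr}
For every $g\in\A$ we have $\|\av{g}^\tau_\Lambda\|\le\|g\|$. If
$\Lambda_n\to\Z$ and the $\tau_n$ are arbitrary, then
$\av{g}_n:=\av{g}^{\tau_n}_{\Lambda_n}$ converges in $\A$.
\end{lemma}

\begin{proof}
For a monomial $g=\s(X)s(Y)$ we have
$\av{g}^\tau_\Lambda=\pm s(Y)\av{\s(X\cap B_\Lambda)}^\tau_\Lambda$. The last
factor is one of finitely many functions of $(s_i)_{i\in\Lambda}$. So
$\av{\cdot}^\tau_\Lambda$ is a bounded operator on $\A$. Let $M$ be its norm. If
$X$ misses $B_\Lambda$, then $\|\av{g}^\tau_\Lambda\|=\|s(Y)\|\le\|g\|$.
Otherwise $X$ meets some $B_i$ with $i\in\Lambda$, and Lemma \ref{step} gives
$\|\av{g}^\tau_\Lambda\|\le M\|R_ig\|\le\theta M\|g\|$. Thus
$M\le\max(1,\theta M)$, and so $M\le1$.

For the convergence, consider the seminorm
\[
N(g)=\limsup_{m,n\to\infty}\|\av{g}_m-\av{g}_n\|\le2\|g\| ,
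\]
and let $M'$ be the least constant with $N(g)\le M'\|g\|$ for all $g$. Take
$g=\s(X)s(Y)$. If $X$ is empty, then $N(g)=0$. Otherwise $X$ meets some $B_i$,
and $i\in\Lambda_n$ for large $n$, so $N(g)=N(R_ig)\le\theta M'\|g\|$. Thus
$M'\le\theta M'$, and $M'=0$.
\end{proof}

For a function $u$ on finite sets of block labels, put
\[
|u|_i=\sum_{W\ni i}|u(W)|\,(6/5)^{|W|}.
\]

\begin{theorem}\label{thm}
Let $\gamma\ge0$ and $\epsilon|J|\le1/400$. Let $k$ be decimation, majority
rule, or any other flip symmetric kernel that satisfies \eqref{C}.
\begin{enumerate}
\item[(a)] There is a translation invariant function $h$ on the nonempty finite
subsets of $\Z$ that satisfies \eqref{main} and, for every $i$,
\[
\lim_{\Lambda\to\Z}\ \sup_\tau\,|h^\tau_\Lambda-h|_i=0 .
\]
\item[(b)] If $\s$ is distributed according to any Gibbs measure for $H$, then
the law of $s$ is a Gibbs measure for $H'(s)=-\sum_Wh(W)s(W)$.
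\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $i$. Let $U$ be the sum of the terms of $-H$ that join $B_i$ to other
blocks, so that $\|U\|\le18(\gamma+\epsilon|J|)$. For $0\le t\le1$ the
Hamiltonian $H+(1-t)U$ is admissible. We mark its partition functions and
expectations with a subscript $t$. For $\Lambda\ni i$, differentiation in $t$
gives
\begin{equation}
\ln Z^\tau_\Lambda(s)=\ln Z^\tau_{\Lambda,0}(s)
+\int_0^1\av{U}^\tau_{\Lambda,t}\,dt .
\label{interp}
\end{equation}
At $t=0$ the block $B_i$ is isolated. It contributes to $Z^\tau_{\Lambda,0}$ the
factor
\[
\sum_{\s_{2i},\s_{2i+1}}k(\s_{2i},\s_{2i+1};s_i)\,
e^{(\gamma+\epsilon J_{01})\s_{2i}\s_{2i+1}},
\]
which by flip symmetry does not depend on $s_i$. So for $W\ni i$ the coupling
$h^\tau_\Lambda(W)$ is the coefficient of $s(W)$ in the integral in
\eqref{interp}. Lemma \ref{contr} now gives $|h^\tau_\Lambda|_i\le\|U\|$. For
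$\Lambda_n\to\Z$ and arbitrary $\tau_n$ it also gives, by dominated convergence,
\[
|h^{\tau_m}_{\Lambda_m}-h^{\tau_n}_{\Lambda_n}|_i
\le\int_0^1\|\av{U}_{m,t}-\av{U}_{n,t}\|\,dt\longrightarrow0
\qquad(m,n\to\infty).
\]
Hence $h^{\tau_n}_{\Lambda_n}$ converges in every $|\cdot|_i$ to a limit $h$
that satisfies \eqref{main}. Interlacing two sequences shows that $h$ does not
depend on the choice of $(\Lambda_n,\tau_n)$. It follows that the convergence is
uniform in $\tau$ and that $h$ is translation invariant.

(b) Let $\Delta\subset\Lambda$ be finite. Condition on the original spins off
$B_\Lambda$, calling them $\tau$, and on the block spins off $\Lambda$. By the
Gibbs property of $\s$ and the product form of the kernel, the law of
$(s_i)_{i\in\Lambda}$ is proportional to $Z^\tau_\Lambda(s)$. If we also
condition on the block spins in $\Lambda\setminus\Delta$, then the law of
$(s_i)_{i\in\Delta}$ is proportional to
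\[
\exp\sum_{W\cap\Delta\ne\emptyset}h^\tau_\Lambda(W)\,s(W).
\]
By (a), as $\Lambda\to\Z$ this law converges, uniformly in $\tau$ and $s$, to
the law given by the same formula with $h$ in place of $h^\tau_\Lambda$. The
limit does not involve $\tau$. Averaging over $\tau$, given the block spins off
$\Delta$, shows that the limit is the conditional law of $(s_i)_{i\in\Delta}$
given those block spins. This is the Gibbs property for $H'$.
\end{proof}

\noindent{\bf Remark.}
In \cite{kennedy} the renormalized couplings are extended from finite range
interactions by continuity. The argument of Lemma \ref{contr} shows that $h$ is
continuous too. Take a second set of parameters satisfying the hypotheses,
marked by tildes, and let
$\delta=|\gamma-\tilde\gamma|+|\epsilon J-\tilde\epsilon\tilde J|$. Weaken both
Hamiltonians by the same factors. The coefficients of $T_i\s(X)$,
$X\subset B_i$, have bounded derivatives in the three couplings in
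\eqref{weight}, and $\|V_i-\tilde V_i\|\le18\delta$. So in Lemma \ref{step} we
have $\|R_ig-\tilde R_ig\|\le C\delta\|g\|$ with an absolute constant $C$.

Let $E$ and $\tilde E$ be the two expectation operators for the same
$\Lambda,\tau$. They agree on monomials that miss $B_\Lambda$. On any other
monomial, for a suitable $i\in\Lambda$,
\[
(E-\tilde E)g=(E-\tilde E)R_ig+\tilde E(R_ig-\tilde R_ig).
\]
Hence $\|E-\tilde E\|\le\theta\|E-\tilde E\|+C\delta$, that is,
$\|E-\tilde E\|\le200C\delta$. By \eqref{interp},
$|h-\tilde h|_i\le(200C\|U\|+18)\delta$. In particular, $h$ is the unique
continuous extension of its values on finite range $J$.

\medskip

It remains to check \eqref{C} for the two kernels. Explicitly, we need
\[
\|T_0\s_0\|\le2.7,\qquad\|T_0\s_1\|\le2.7,\qquad\|T_0(\s_0\s_1)\|\le8.1 .
\]
We use the following observation in both cases. If $f_0+f_1$ and $f_0-f_1$ lie
in $[\ell,1]$ with $\ell\ge0$, then $|f_0|\le1-|f_1|$ and
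$|f_1|\le(1-\ell)/2$. Therefore
\begin{equation}
\|f_0s_0+f_1\s_{-1}\|=1.2|f_0|+3|f_1|\le1.2+0.9(1-\ell).
\label{two}
\end{equation}

\subsection{Decimation}\label{dec}

Here $k=(1+s_0\s_1)/2$, which forces $\s_1=s_0$. Thus
\[
T_0\s_0=\tanh(\gamma s_0+\gamma_-\s_{-1})=f_0s_0+f_1\s_{-1},
\]
where $f_0\pm f_1=\tanh(\gamma\pm\gamma_-)\in[0,1]$. By \eqref{two},
$\|T_0\s_0\|\le2.1$. Moreover $\|T_0\s_1\|=\|s_0\|=1.2$ and
$\|T_0(\s_0\s_1)\|=\|s_0T_0\s_0\|\le2.52$. So \eqref{C} holds for every
$\gamma\ge0$.

\subsection{Majority rule}\label{maj}

Here $k=\frac12+\frac14s_0(\s_0+\s_1)$, so a tie is decided by a fair coin. Put
$a=s_0\s_{-1}$ and $b=s_0\s_2$. The allowed values of $(\s_0,\s_1)$ are
$(s_0,s_0)$, $(-s_0,s_0)$ and $(s_0,-s_0)$. Their weights \eqref{weight} are in
the ratio $1:u:v$, where
\[
u=\tfrac12e^{-2\gamma-2\gamma_-a},\qquad v=\tfrac12e^{-2\gamma-2\gamma_+b}.
\]
Since $\gamma_\pm\le\gamma$, both $u$ and $v$ lie in $[0,\frac12]$. This is the
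source of the uniformity in $\gamma$. We have $T_0\s_0=s_0f(a,b)$, where
\[
f(a,b)=1-\frac{2u}{1+u+v}=f_0+f_1a+f_2b+f_3ab
\]
for some numbers $f_0,\dots,f_3$. In terms of the spins,
\[
T_0\s_0=(f_0s_0+f_1\s_{-1})+(f_2\s_2+f_3s_0\s_{-1}\s_2).
\]

The function $f$ takes its values in $[\frac13,1]$, and hence so do its averages
over $b$, which are $f_0\pm f_1$. By \eqref{two} the first bracket has norm at
most $1.8$.

Flipping $b$ changes $v$ but not $u$. It therefore changes $f$ by at most
\[
\frac{2u}{1+u}-\frac{2u}{\frac32+u}=\frac{u}{(1+u)(\frac32+u)}\le\frac16 ,
\]
where the inequality is equivalent to $(\frac12-u)(3-u)\ge0$. The size of the
change is $2|f_2+f_3a|$. Taking both signs of $a$ gives
$|f_2|+|f_3|\le\frac1{12}$. So the second bracket has norm
$3|f_2|+10.8|f_3|\le0.9$.

Thus $\|T_0\s_0\|\le2.7$, and reflecting the block gives $\|T_0\s_1\|\le2.7$.
Finally, $\s_0\s_1=s_0(\s_0+\s_1)-1$ in each of the three allowed states, so
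\[
\|T_0(\s_0\s_1)\|\le1.2\,(2.7+2.7)+1=7.48<8.1 .
\]
Hence \eqref{C} holds for every $\gamma\ge0$, and the proof of Theorem
\ref{thm} is complete.

\section{Critical points by reflection positivity}

For completeness we recall why the region covered by Theorem \ref{thm} contains
critical points. The argument is that of \cite[Section 3]{kennedy}, and it is
not used in the proof of the theorem. Take the Dyson couplings with
$1<\alpha<2$, and fix $\epsilon$ with $0<\epsilon|J|\le1/400$.

By Dobrushin's criterion, the Gibbs measure of an Ising pair interaction is
unique when the absolute values of the couplings at a site sum to less than $1$
\cite[Chapter 8]{georgii}. So there is no spontaneous magnetization when
$2\gamma+\epsilon|J|<1$.

For large $\gamma$ we use the following consequence of the infrared bound of
Fr\"ohlich, Israel, Lieb and Simon \cite{fils}. Suppose that the coupling $K(n)$
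at distance $n$ is the sum of a nonnegative nearest neighbor coupling and a
positive multiple of $n^{-\alpha}$. Put
$\omega(p)=\sum_{n\ge1}K(n)(1-\cos np)$. Then there is spontaneous magnetization
if
\[
\frac1{2\pi}\int_{-\pi}^{\pi}\frac{dp}{2\omega(p)}<1 .
\]
This criterion applies to \eqref{ham} when $\gamma\ge\epsilon$, with
\[
\omega(p)=(\gamma-\epsilon)(1-\cos p)
+\epsilon\sum_{n\ge1}n^{-\alpha}(1-\cos np).
\]
Let $L=\pi/|p|\ge1$. At least $L/4$ integers $n$ lie in $[L/2,L]$, and each
contributes at least $L^{-\alpha}$ to the sum. So
$\omega(p)\ge\frac\epsilon4(|p|/\pi)^{\alpha-1}$, and the reciprocal of this
bound is integrable. By dominated convergence the integral in the criterion
tends to $0$ as $\gamma\to\infty$.

By Griffiths' inequalities the spontaneous magnetization is nondecreasing in
$\gamma$. It therefore sets in at some $\gamma_c(\epsilon)\in(0,\infty)$.
Theorem \ref{thm} applies at $\gamma_c(\epsilon)$ and on both sides of it.

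\end{document}
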